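# On the integrable motions of fibre-reinforced fluids. First integrals and higher symmetries of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-steady motions of an ideal fibre-reinforced fluid in the plane, or on any surface of constant Gaussian curvature, are governed by a third-order equation containing an arbitrary function of two variables. All analytic choices of this function for which the equation has a first integral or a higher symmetry are determined, with no restriction on the order of either. Higher symmetries exist only in the known cases of sine-Gordon and Tzitzéica type, so that every motion which is integrable in this sense is quasi-steady. First integrals exist in these cases and in exactly one further case. The latter requires negative curvature and is not quasi-steady. First integrals in both characteristic directions exist precisely when the fibre divergence is constant.

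*Keywords:* fibre-reinforced fluid, integrability, first integral, higher symmetry

## 1. Introduction

An ideal fibre-reinforced fluid is an incompressible continuum which carries a family of inextensible material lines. The model is rooted in the theory of Spencer [1] and was used by Hull et al. [2] for the forming of fibre-resin composites. The velocity $\mathbf q$ and the unit tangent $\mathbf t$ to the fibres obey
$$\partial_t\mathbf t+[\mathbf q,\mathbf t]=0,\qquad \operatorname{div}\mathbf q=0. \tag{1}$$

Schief and Rogers [3, 4] reduced the steady planar problem to a third-order equation and found a reduction of sine-Gordon type. Non-steady planar motions of constant fibre divergence $\theta=\operatorname{div}\mathbf t$ were linked to the modified Korteweg-de Vries hierarchy in [5]. Demskoi and Schief [6] then proved that all planar motions are governed by the case $K=0$ of
$$\Big(\frac{\rho_{sn}}{N}\Big)_n+(N_{\rho\rho}+KN)\rho_s=0,\qquad N=N(\rho,n), \tag{2}$$
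where $\rho$ is arc length along the fibres, $n$ labels the fibres and $N$ is arbitrary. Their integrable examples are all *quasi-steady*, that is, $N$ may be taken to depend on $\rho$ alone.

In [7], the same authors obtained (2) with $N=N(\rho)$ for steady motions on surfaces of Gaussian curvature $K$. By requiring a compatible equation of third order, they isolated the classes

- **(I)** $N_{\rho\rho}=cN$, with $c$ constant;
- **(II)** $N_{\rho\rho}=bN_\rho+2b^2N$, with $b$ constant and $K=-4b^2<0$.

They related these to the sine-Gordon and Tzitzéica equations and gave a higher symmetry for each. This leaves open whether other functions $N(\rho)$, or functions which depend essentially on $n$, are integrable. The compatibility test stems from Adler and Shabat [8], who stress that it is distinct from integrability. Their study of third-order hyperbolic equations, like that of Rasin and Schiff [9], concerns examples rather than classification.

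Here, we solve the classification problem for (2) with arbitrary $N(\rho,n)$ and constant $K$. Section 2 extends the reduction of [6] to curved surfaces. In Section 3, we prove that a first integral along the orthogonal trajectories of the fibres exists exactly in classes I and II and in the new class

- **(III)** $N_\rho=kN\cos\omega+d\omega/dn\neq0$, with $\omega(n)$ non-constant and $K=-k^2<0$.

In Section 4, we show that a first integral along the fibres exists exactly when $\theta$ is constant. In Section 5, we prove that a single higher symmetry, of any order and in any of the variables, forces class I or II.

The last result is an analogue for (2) of the theorem of Zhiber and Shabat [10] on Klein-Gordon equations. We use characteristic vector fields and Laplace invariants (see [11]) and the method of formal symmetries (see [12]), deriving what is needed as we proceed.

## 2. The governing equation

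### 2.1. Motions on surfaces of constant curvature

We first combine the settings of [6] and [7]. Let the motion take place on a surface $\Sigma$ of constant curvature $K$. At the initial instant, choose coordinates $(\rho,n)$ with $\mathbf t=\partial_\rho$, and let them be convected. System (1) says that the flow transports $\mathbf t$ and preserves area. It therefore holds if and only if $\mathbf t=\partial_\rho$ at all times and the area form is $N\,d\rho\wedge dn$ with $N$ independent of time. In particular, $\theta=N_\rho/N$.

At each instant, let $s$ label the orthogonal trajectories of the fibres. In the coordinates $(s,n)$, we have $\partial_s=\rho_s\mathbf t$ and the area form is $N\rho_s\,ds\wedge dn$. The metric is thus $\rho_s^2ds^2+N^2dn^2$, and its Gauss equation is (2). Conversely, by Minding's theorem, (2) implies that this metric is locally isometric to $\Sigma$. This gives the following.

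**Theorem 2.1.** *Locally, the solutions of (1) on $\Sigma$ are exactly the fields*
$$\mathbf t=\mathbf r_s/\rho_s,\qquad \mathbf q=\mathbf r_t-\rho_t\mathbf t.$$
*Here $\rho(s,n,t)$ solves (2) for each $t$, with $N$ independent of $t$ and $N\rho_s\ne0$, and $\mathbf r(s,n,t)$ is a smooth family of local isometries from $\rho_s^2ds^2+N^2dn^2$ into $\Sigma$.*

### 2.2. First integrals and symmetries

From now on, all functions are analytic and all statements are local near generic points. A prime denotes $\partial_\rho$ and a dot the partial derivative with respect to the explicit variable $n$. The total derivatives modulo (2) are $D_s$ and $D_n$. We set
$$\psi=\rho_s,\qquad \phi=\rho_{sn}/N,\qquad \kappa=\phi/\psi,\qquad G=N''+KN,\qquad h=N'\phi,$$
so that (2) becomes
$$D_n\psi=N\phi,\qquad D_n\phi=-G\psi. \tag{3}$$
A local function depends on finitely many of the independent variables $s$, $n$, $\rho_j=D_n^j\rho$, $\psi_j=D_s^j\psi$ and $\phi_j=D_s^j\phi$.

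A *transverse first integral* is a local function $W$, not a function of $s$ alone, with $D_nW=0$. A *first integral along the fibres* is a local function $W$, not a function of $n$ alone, with $D_sW=0$.

A *symmetry* is a local function $U$ which satisfies the linearised equation
$$D_n\big(N^{-1}(D_nD_sU-hU)\big)+D_s(GU)=0. \tag{4}$$
Put $B=\psi D_n(U/\psi)=D_nU-N\kappa U$. Then
$$N^{-1}(D_nD_sU-hU)=D_s(\kappa U)+N^{-1}D_sB,\qquad D_n(\kappa U)=\kappa B-GU,$$
so that (4) is equivalent to
$$D_n(N^{-1}D_sB)+D_s(\kappa B)=0. \tag{5}$$
Thus $W\psi$ is a symmetry whenever $D_nW=0$. It only changes the label $s$, and we call it *trivial*. A *higher symmetry* is one which is not the sum of a trivial symmetry and a Lie point symmetry.

These notions and the classes I–III are invariant under three operations: shifts $\rho\to\rho+f(n)$, relabellings of $n$ with $N\,dn$ fixed, and scalings $(\rho,N,K)\to(\lambda\rho,\lambda N,K/\lambda^2)$. The sign of $N$ is immaterial in (2). Auxiliary letters are reused in different subsections.

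### 2.3. The three classes

In class I, we have $G=(c+K)N$. In class II, we have $G=bN'-2b^2N$ and $G'=-bG$. Hence (3) has the respective transverse first integrals
$$\phi^2+(c+K)\psi^2,\qquad \phi^3+3b(\phi\psi_1-\psi\phi_1)-3b^2\phi\psi^2. \tag{6}$$

In both classes, the two functions of $n$ in the general expression for $N$ are made constant by a shift and a relabelling. The motions are therefore quasi-steady. For $N=N(\rho)$, it is shown in [7, Section 4] that class I has the higher symmetry
$$U=\rho_3-\tfrac12c\rho_1^3+\tfrac32(c+K)N^2\rho_1, \tag{7}$$
and that class II, scaled to $b=1$ and with $Y=2N-N'$, has the higher symmetry
$$U=\rho_5-5(\rho_2+\rho_1^2+NY)\rho_3-5\rho_1\rho_2^2+5Y^2\rho_1\rho_2+\rho_1^5+5N^2Y^2\rho_1. \tag{8}$$

In class III, put $p=k\cos\omega$ and $\ell=k\sin\omega$. Then $N'=pN-\dot p/\ell$ and $G=\dot\ell-\ell^2N$. The quantities
$$\eta=\phi+\ell\psi,\qquad \Lambda=\eta^{-1}D_s\eta+p\psi$$
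satisfy $D_n\eta=\ell N\eta$ and $D_n\Lambda=pN\eta$. It follows that
$$D_n\big(D_s\Lambda-\tfrac12\Lambda^2\big)=\dot\ell\psi\eta,\qquad D_n(\phi^2-\ell^2\psi^2)=-2\dot\ell\psi\eta.$$
Class III therefore has the fourth-order transverse first integral
$$W=D_s\Lambda-\tfrac12\Lambda^2+\tfrac12(\phi^2-\ell^2\psi^2). \tag{9}$$

## 3. Transverse first integrals

Constant $\theta$ belongs to class I, so we assume that $\theta$ is not constant. Then $N'\neq0$, and $1$ and $N$ are linearly independent as functions of $\rho$.

If $D_nF$ is free of $\rho_1,\rho_2,\dots$, then $F$ is free of $\rho,\rho_1,\dots$, as the coefficient of the highest $\rho_j$ shows. This applies in particular to transverse first integrals.

### 3.1. Invariant variables

We replace the $\psi_j$ by $r_j=\delta^j\rho$, $j\geq1$, where $\delta=\phi^{-1}D_s$. With $\mu=Gr_1$, system (3) gives
$$D_n\phi=-\mu\phi,\qquad [D_n,\delta]=\mu\delta,\qquad D_nr_1=N+Gr_1^2.$$
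Hence $D_nr_{j+1}=\delta D_nr_j+\mu r_{j+1}$. In particular, $D_nr_2=N'r_1+G'r_1^3+3Gr_1r_2$, and induction yields
$$\frac{\partial (D_nr_j)}{\partial r_j}=(j+1)\mu\quad(j\ge1),\qquad \frac{\partial (D_nr_j)}{\partial r_{j-1}}=N'+\binom{j+1}{2}\delta\mu\quad(j\ge2). \tag{10}$$

Give $r_j$ the weight $j$. On functions of $\rho,n,r_1,\dots,r_k$, we have
$$D_n=\rho_1\partial_\rho+Z,\qquad Z=\partial_n+X_-+X_+,\qquad X_-r_j=\delta^{j-1}N,$$
where $X_\pm$ changes the weight by $\pm1$. We show that $\partial_\rho$, $Z$ and their brackets span the tangent space at $r=0$.

If $\theta'\neq0$, take $Z_1=[\partial_\rho,Z]$ and $Z_2=NZ_1-N'Z$. If $\theta=\theta(n)$, then $Z=\partial_n+NZ_1$ with $Z_1$ independent of $\rho$. Since $[\partial_\rho,Z]=N'Z_1$, both $Z_1$ and $\partial_n$ lie in the span, and we take $Z_2=[\partial_n,Z_1]$.

In both cases, $Z_1$ annihilates $\rho$ and $n$ and is a non-zero multiple of $\partial_{r_1}$ at $r=0$. The weight-lowering part of $Z_2$ vanishes at $r=0$. Its linear part is $\sum r_j\partial_{r_{j+1}}$ multiplied by $N^2\theta'$ or $\dot\theta$ respectively. Therefore $(\operatorname{ad}Z_2)^{j-1}Z_1$ is, at $r=0$, a combination of $\partial_{r_1},\dots,\partial_{r_j}$ with non-zero last coefficient. This proves the spanning property, which then also holds at generic points.

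Now let $F(n,r_1,\dots,r_k)$ satisfy $ZF=\alpha F+\beta$, with $\alpha,\beta$ polynomial in $r$. Since $\partial_\rho F=0$, each bracket gives another equation of this type. Solving for the derivatives, we obtain $\Delta\,\partial F/\partial r_j=\alpha_jF+\beta_j$, with polynomial coefficients and $\Delta\ne0$ at $r=0$. A solution of such a linear system continues along every path in the connected set $\{\Delta\ne0\}\subset\mathbb C^k$. We have proved the following.

**Lemma 3.1.** *Let $F=F(n,r_1,\dots,r_k)$. If $D_nF=0$, then $F$ is constant. If $D_nF=\alpha F+\beta$, where $\alpha,\beta$ are polynomials in $r$ with coefficients depending on $\rho$ and $n$, then $F$ has an analytic continuation, possibly complex-valued, to a neighbourhood of $r=0$.*

### 3.2. Normal forms

For any $\xi(s)$, subtract $\xi D_s$ from the evolutionary derivation of the symmetry $\xi\psi$. In the variables $s,n,\rho_j,r_j,\phi_j$, the result is
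$$\Delta_\xi=-\xi\partial_s+\sum_{i\ge0}\xi^{(i+1)}L_i,\qquad L_i=\sum_{j\ge i}\binom{j+1}{i+1}\phi_{j-i}\partial_{\phi_j}. \tag{11}$$
We have $[\Delta_\xi,D_n]=0$ and $[\Delta_\xi,D_s]=\xi_sD_s$, so each $L_i$ commutes with $D_n$. Moreover, $[L_0,L_i]=-iL_i$, and $[L_1,L_i]$ is a non-zero multiple of $L_{i+1}$ for $i\ge2$.

Suppose that a transverse first integral $W$ exists. We may freeze the variable $s$ in it. By Lemma 3.1, $W$ involves some $\phi_j$. We call the largest such $j$ its *rank*, and choose $W$ of least rank $m$.

Any other $s$-independent integral of rank at most $m$ is a function of $W$. Indeed, if $W$ is used as a variable in place of $\phi_m$ and then frozen, what remains has lower rank and is constant. Hence $L_iW=\lambda_i(W)$. Since $L_mW=\phi W_{\phi_m}\neq0$, we may arrange that $\lambda_m=1$.

Let $m\geq1$. The relation for $[L_0,L_m]$ gives $\lambda_0=mW$, after adding a constant to $W$. For $0<i<m$, the identity $[L_i,L_m]W=0$ shows that $\lambda_i$ is constant. The relation for $[L_0,L_i]$ then gives $\lambda_i=0$. If $m\ge3$, this implies $[L_1,L_{m-1}]W=0$, contrary to $L_mW=1$.

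As in Lie's classification of vector fields on the line, three possibilities remain. For $m=0,1,2$ respectively,
$$W=\ln|\phi|+F,\qquad W=\frac{\phi_1}{\phi}+\phi F,\qquad W=S[\phi]+\phi^2F,$$
where $S[\phi]=\phi_2/\phi-\frac32\phi_1^2/\phi^2$ and $F=F(n,r_1,\dots,r_k)$. In each case, $D_nW=0$ becomes
$$(D_n-m\mu)F=\delta^m\mu. \tag{12}$$

### 3.3. Rank zero

Let $m=0$. By Lemma 3.1, we may expand $F=\sum F_j$ at $r=0$, with $F_j$ of weight $j$. The part of (12) of weight zero gives $F_1=0$ and $\dot F_0=0$, and we set $F_0=0$. Write
$$F_2=\tfrac12ar_1^2+br_2,\qquad F_3=\alpha r_3+\beta r_1r_2+\gamma r_1^3,$$
with coefficients depending on $n$. Weight one gives
$$G=aN+bN'. \tag{13}$$
Weight two reads $X_-F_3+\dot F_2=0$, that is,
$$\alpha N'+\beta N+\dot b=0,\qquad \alpha N''+\beta N'+3\gamma N+\tfrac12\dot a=0. \tag{14}$$
Subtracting the $\rho$-derivative of the first equation from the second, we obtain $\gamma=0$ and $\dot a=0$. If $b=0$, then $N$ is in class I.

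Assume that $b\ne0$. If $\theta=\theta(n)$, then (14) gives $\dot b=0$, and (13) becomes $\theta^2+K=a+b\theta$, which makes $\theta$ constant. Hence $\theta'\neq0$, and $N,N'$ are linearly independent. In particular, $a$ and $b$ are real.

Let $r_k$ be the highest variable in $F$, so that $k\geq2$. The function $H=\exp((k+1)F)$ satisfies
$$D_nH=(k+1)\mu H. \tag{15}$$
By (10) and Lemma 3.1, $H_{r_k}$ is a non-zero constant.

*The case $k=2$.* Here $\alpha=0$, so that $\beta=\dot b=0$ by (14). Thus $H=3br_2+g(n,r_1)$ with $g=1+\frac32ar_1^2+\sum_{j\ge4}g_jr_1^j$. Equation (15) reads
$$3b(N'r_1+G'r_1^3)+\dot g+(N+Gr_1^2)g_{r_1}-3Gr_1g=0.$$
The coefficients of $r_1^3$, $r_1^4$ and $r_1^5$ give
$$3bG'-\tfrac32aG+4g_4N=0,\qquad \dot g_4+5g_5N=0,\qquad \dot g_5+6g_6N+g_4G=0.$$
The second equation implies $g_5=0$. The third then implies $g_4=0$, because $G$ and $N$ are independent. Hence $2bG'=aG$.

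On the other hand, (13) gives $G'=(a+b^2)N'+b(a-K)N$. Comparison yields $a=-2b^2$ and $K=-4b^2$, which is class II.

*The case $k\ge3$.* Differentiate (15) with respect to $r_{k-1}$. By (10) and the identity $(D_n-\mu)\delta F=\delta\mu$, we have
$$(D_n-\mu)g=-N',\qquad g=\frac{H_{r_{k-1}}}{H_{r_k}}+\binom{k+1}2\delta F. \tag{16}$$
Expand $g=g_0+g_1r_1+\frac12\tilde ar_1^2+\tilde br_2+\cdots$. Weight zero gives $\dot g_0+g_1N+N'=0$. Comparing the $\rho$-derivative of this with (13), we find $g_1=-b$ and $a=K$.

Since $\theta'\ne0$, we have $\dot g_0\neq0$, and we relabel $n$ so that $\dot g_0=b$. Then $N'=b(N-1)$, and $N-1$ is an exponential in $\rho$.

The $\rho$-independent terms of weight one in (16) give $\tilde a=\dot b+Kg_0$. Since $(X_+-\mu)r_1=0$, the equations of weight two have the form (14), so that $\tilde a$ is constant. Therefore
$$\ddot b=-Kb. \tag{17}$$

Next, write $F_4=c_1r_4+c_2r_1r_3+c_3r_2^2+c_4r_1^2r_2+c_5r_1^4$. The coefficients of $r_3$, $r_1r_2$ and $r_1^3$ in (12) give
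$$\begin{aligned}
&c_1N'+c_2N+\dot\alpha=0,\\
&3c_1N''+(c_2+2c_3)N'+2c_4N+\dot\beta+3bG=0,\\
&c_1N'''+c_2N''+c_4N'+4c_5N+aG+bG'=0.
\end{aligned}$$
The first equation removes the first two terms of the third, which then gives $c_4=-2Kb-b^3$. The $\rho$-independent terms of (14) and of the second equation give $\beta=-\dot b$ and $2c_4+\dot\beta+3Kb=0$. Hence $\ddot b=-Kb-2b^3$. This contradicts (17), since $b\neq0$.

Thus an integral of rank zero exists only in classes I and II.

### 3.4. Ranks one and two

Assume that $N$ is in neither of these classes. If $g$ depends only on $n$, the $\rho_j$ and the $r_j$, and $\nu$ is a non-zero constant, then
$$D_ng=\nu\mu g\quad\text{implies}\quad g=0, \tag{18}$$
since otherwise $\phi^\nu g$ would be an integral of rank zero.

Let $F$ solve (12) with $m=1$ or $2$. If its highest variable $r_k$ had $k>m+1$, then (10) would give $D_nF_{r_k}=(m-k-1)\mu F_{r_k}$, contrary to (18). Hence $k\le m+1$, and $f=F_{r_{m+1}}$ satisfies
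$$(D_n+2\mu)f=G. \tag{19}$$
By the same argument, $f$ depends only on $n$ and $r_1$. Using Lemma 3.1, we expand $f=\sum f_jr_1^j$ and obtain
$$G=f_1N+\dot f_0,\qquad \dot f_j+(j+1)(Nf_{j+1}+Gf_{j-1})=0\quad(j\geq1).$$
For $j=1,2$, the independence of $1$ and $N$ gives
$$f_2=-f_0f_1,\qquad \dot f_1=-2f_0\dot f_0,\qquad \dot f_2=-3f_1\dot f_0.$$
It follows that $\dot f_0(f_1+f_0^2)=0$. The alternative $\dot f_0=0$ leads to class I. Thus, with $\ell=f_0$,
$$G=\dot\ell-\ell^2N,\qquad \dot\ell\ne0. \tag{20}$$
Both $\ell^2$ and $\dot\ell$ are real, and hence so is $\ell$. By (18), the only solution of (19) is $f=\ell/(1+\ell r_1)$.

If $m=1$, then $D_sW-\frac12W^2$ has the normal form of rank two. It therefore suffices to consider that form. Put $\eta=\phi+\ell\psi$, so that $D_n\eta=\ell N\eta$ by (20), and replace the $r_j$ by $x_j=(\eta^{-1}D_s)^j\rho$. Then
$$D_nx_1=N(1-2\ell x_1),\qquad \frac{\partial(D_nx_j)}{\partial x_j}=-(j+1)\ell N.$$
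The integral takes the form $S[\eta]+\eta^2\tilde F(n,x_1,x_2,\dots)$, where
$$(D_n+2\ell N)\tilde F=-\ell(N''x_1^2+N'x_2).$$

Statement (18) also holds with $\ell N$ in place of $\mu$, as one sees by considering $\eta^{-\nu}g$. It shows first that $\tilde F$ contains no $x_j$ with $j\ge3$. The derivative $p=\tilde F_{x_2}$ then satisfies $(D_n-\ell N)p=-\ell N'$, and a second application shows that $p=p(n)$. Consequently,
$$N'=pN-\dot p/\ell.$$
Differentiating with respect to $\rho$ and comparing with (20), we get $p^2+\ell^2=-K$. This is class III. Together with (6) and (9), we have proved the following.

**Theorem 3.2.** *Equation (2) has a transverse first integral if and only if $N$ belongs to class I, II or III.*

**Remark 3.1.** Class III is disjoint from classes I and II. Its normal form is $K=-1$, $N=\pm e^{\rho\cos n}-\sec n$. It is not quasi-steady, since $N''/N'$ is invariant under shifts and relabellings and is here a non-constant function of $n$ alone.

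## 4. First integrals along the fibres

If $D_sW=0$, then $W$ is free of the $\psi_j$ and $\phi_j$, as the coefficients of the highest of these show. The terms of $D_sW$ without a factor $\psi$ or $\phi$ then show that $W$ is free of $s$.

We therefore consider functions $H(n,\rho,\rho_1,\dots)$. The *order* of an expression is the index of its highest $\rho_j$. We write $J\equiv\tilde J$ if $J-\tilde J=D_sH$ for such a function $H$. This relation is preserved by $D_n$ and by multiplication by functions of $n$.

### 4.1. Divergence varying along the fibres

Let $\theta'\neq0$. For $j\ge1$, the expression $D_s\rho_j=D_n^{j-1}(N\phi)$ has order $j-1$. For $j\ge2$, its derivative with respect to $\rho_{j-1}$ is $h$. Thus, if $D_sH=J$ and $H$ has order at most $j$, then
$$D_sH_{\rho_j}=J_{\rho_j}\quad(j\geq1),\qquad D_sH_{\rho_{j-1}}=J_{\rho_{j-1}}-hH_{\rho_j}\quad(j\ge2). \tag{21}$$

Let $k$ be the least order of a first integral along the fibres, with $k=\infty$ if there is none. For functions of order at most one, $D_sW=W'\psi+NW_{\rho_1}\phi$, so that $k\geq2$.

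Suppose that $D_sH=h$ has a solution of order $j<k$, with $j$ minimal. Then $j\ge1$, and $H_{\rho_j}$ is a function of $n$ by (21). If $j\ge2$, then $-H_{\rho_{j-1}}/H_{\rho_j}$ is a solution of lower order. If $j=1$, then $\theta=H_{\rho_1}$ is a function of $n$. Both are impossible, so no such solution exists.

Suppose now that $k$ is finite, and let $W$ be an integral of order $k$. As in Section 3.2, every integral of order at most $k$ is a function of $n$ and $W$. By (21), so is $W_{\rho_k}$, and we may arrange that $W_{\rho_k}=1$. But then $-W_{\rho_{k-1}}$ solves $D_sH=h$ and has order less than $k$.

Hence $k=\infty$ and $h\not\equiv0$. Applying (21) once more gives the last assertion below.

**Lemma 4.1.** *If $\theta'\ne0$, there is no first integral along the fibres and $h\not\equiv0$. If $D_sH$ has order at most $l$, then $H=\lambda(n)\rho_{l+1}$ plus terms of order at most $l$.*

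We shall need one special case. Let $D_sH=(\Xi_1\rho_1+\Xi_0)\phi+\Xi_2\psi$ with $\Xi_i=\Xi_i(\rho,n)$. Apply the lemma to $H$ and then, by (21), to $H_{\rho_1}$. This gives
$$\begin{gathered}
H=\lambda\rho_2+\tfrac12\nu\rho_1^2+\epsilon\rho_1+f(\rho,n),\\
\Xi_1=\lambda N'+\nu N,\qquad \Xi_0=\lambda\dot N+\epsilon N,\qquad \Xi_2=f'-\lambda NG,
\end{gathered} \tag{22}$$
where $\lambda,\nu,\epsilon$ depend on $n$ only.

### 4.2. Divergence constant on each fibre

Let $\theta=p(n)$ with $q=\dot p/p\ne0$. After a shift, $N=e^u$ with $u=p\rho$. Put $v=p\rho_1$ and $\Gamma=\frac12(p^2+K)e^{2u}$, and denote $D_s$ by a subscript. Then $u_s=p\psi$, $v_s=h$ and
$$D_nu=v+qu,\qquad D_nv_s=(v+qu+q)v_s-\Gamma_s. \tag{23}$$
Hence
$$T=D_nv+\Gamma-\tfrac12v^2-qv\qquad\text{satisfies}\qquad T_s=quv_s. \tag{24}$$

We use $u$, $v$ and $T_j=D_n^jT$ as variables and write $D_s=u_sX+v_sY$. Assign weight $0$ to $n,u,u_s$, weight $1$ to $v,v_s$, and weight $j+1$ to $T_j$. Then $D_n$ raises weights by at most one. On functions of $u,v,u_s,v_s$, its leading part acts as the Lie derivative $\mathcal L$ along $v\partial_u+\frac12v^2\partial_v$, where $u_s,v_s$ are read as $du,dv$.

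The leading part of $D_sT_j$ is therefore the one-form $q\mathcal L^j(u\,dv)$. Since
$$\mathcal L(v^j\,du\wedge dv)=(1+\tfrac j2)v^{j+1}\,du\wedge dv,$$
its curl is a non-zero multiple of $v^j$.

Fix $n$ and keep finitely many of the $T_j$. The bracket of the leading parts of $X$ and $Y$ has these curls as its components, and further brackets give all their partial derivatives. The curls are analytic and linearly independent, so the leading parts and their brackets span the tangent space. The corresponding determinant for $X$ and $Y$ has a non-zero part of highest weight. Thus $X$, $Y$ and their brackets span the tangent space at generic points, and there is no first integral.

Now suppose that $D_sH=(\Xi_1v+\Xi_0)v_s+\Xi_2u_s$ with $\Xi_i=\Xi_i(u,n)$. Adjoin a variable $z$ of weight two, with $z_s$ equal to the right-hand side. The additional curl is $v\,\partial_u\Xi_1$. If $\partial_u^2\Xi_1\ne0$, it is independent of the others, and the same argument contradicts $D_s(z-H)=0$. We have proved the following.

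**Lemma 4.2.** *If $\theta$ is a non-constant function of $n$, there is no first integral along the fibres. Moreover, $(\Xi_1v+\Xi_0)v_s+\Xi_2u_s\equiv0$ with $\Xi_i=\Xi_i(u,n)$ implies $\partial_u^2\Xi_1=0$.*

Finally, if $\theta$ is constant, we may take $N=e^{\theta\rho}$. Then $\rho_2-\frac12\theta\rho_1^2+\int NG\,d\rho$ is a first integral along the fibres. This completes the classification.

**Theorem 4.3.** *Equation (2) has a first integral along the fibres if and only if the fibre divergence is constant. In particular, this is exactly the case in which first integrals of both kinds exist, as Darboux integrability requires.*

## 5. Higher symmetries

Throughout this section, $N$ belongs to neither class I nor class II, and $U$ is an arbitrary symmetry. We show that $U$ is not a higher symmetry.

### 5.1. Removal of the $s$-derivatives

We first prove that the equation $D_nE=h$ has no local solution. Suppose that $E$ is one, and freeze $s$. If a transverse first integral $W$ of least rank $m$ exists, use $W,D_sW,\dots$ in place of $\phi_m,\phi_{m+1},\dots$ and freeze these too.

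The functions $L_0E-E$ and $L_iE$, $i\ge1$, are annihilated by $D_n$, and are now constant. Adding a constant to $E$, we get $L_0E=E$. The relation $[L_0,L_i]=-iL_i$ then gives $L_iE=0$ for $i\ge2$. Hence
$$E=\lambda\phi_1/\phi+\phi g(n,r_1,\dots),\qquad (D_n-\mu)g=N'+\lambda\delta\mu,$$
with $\lambda$ constant. By (18), $g$ contains no $r_j$ with $j\geq3$, and $(D_n+2\mu)g_{r_2}=\lambda G$.

If $\lambda=0$, then $g_{r_2}=0$, and the terms containing $\ell$ and $\eta$ below are absent. If $\lambda\ne0$, then (19) is solvable, so that (20) holds and $g_{r_2}=\lambda\ell/(1+\ell r_1)$. In either case,
$$E-\lambda\eta^{-1}D_s\eta=\phi\tilde g(n,r_1),\qquad (D_n-\mu)\tilde g=N'(1-\lambda\ell r_1).$$
Two differentiations give $(D_n+3\mu)\tilde g_{r_1r_1}=0$. By (18), $\tilde g=p(n)r_1+q(n)$. Substitution yields $N'=pN+\dot q$, hence $G=(p^2+K)N+p\dot q$, and
$$q(p^2+K)=\lambda\ell p,\qquad \dot p=(pq-\lambda\ell)\dot q. \tag{25}$$

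If $\lambda=0$, then either $q=0$ and $\theta$ is constant, or $p^2=-K$ and $G=0$. Both belong to class I. If $\lambda\ne0$, then (20) gives $p^2+K=-\ell^2$ and $p\dot q=\dot\ell$. Equations (25) become $q=-\lambda p/\ell$ and $\ell^2=-\lambda K$, contrary to $\dot\ell\ne0$. Thus $D_nE=h$ has no solution.

Now let $B$ be the solution of (5) associated with $U$. The derivation $\Delta_\xi$ annihilates $N$ and $\kappa$. By its commutation relations, $\Delta_\xi B$ solves (5) for every $\xi(s)$. If we write $\Delta_\xi B=NC/\psi$, then (5) becomes
$$D_nD_sC+(\theta\psi-\psi_1/\psi)D_nC+\psi(D_n\theta)C=0.$$
The last coefficient is, up to sign, a Laplace invariant.

By (11), $C=\sum_{i=0}^kC_i\xi^{(i)}$. Suppose that $C_k\neq0$, and put $C_{-1}=0$. The coefficients of $\xi^{(k+1)}$ and $\xi^{(k)}$ give
$$D_nC_k=0,\qquad D_nC_{k-1}+\psi(D_n\theta)C_k=0.$$
Then $h=D_n(\theta\psi+C_{k-1}/C_k)$, which has been excluded. Hence $\Delta_\xi B=0$ for all $\xi$, and $B$ depends only on $n$, the $\rho_j$ and the $r_j$.

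If the highest $r_k$ in $B$ had $k\ge2$, the coefficient of $r_{k+1}$ in (5) would give $(D_n+k\mu)(r_1B_{r_k}/N)=0$, contrary to (18). Thus $B$ depends only on $n$, the $\rho_j$ and $\kappa=1/r_1$. Since $D_n\kappa=-G-N\kappa^2$, the coefficient of $D_s\kappa$ in (5) gives
$$B=D_n\chi-N\kappa\chi,\qquad \chi=-B_\kappa/N.$$
Differentiation with respect to $\kappa$ yields $D_n(\chi_\kappa/\psi^3)=0$. There is no integral of rank zero, so $\chi_\kappa=0$.

Since $U$ and $\chi$ give the same $B$, they differ by a trivial symmetry. We may therefore assume that $U=U(n,\rho,\rho_1,\dots,\rho_m)$, where $m$ now denotes the order of $U$.

### 5.2. Necessary conditions

We work with formal pseudodifferential series in $D=D_n$, on whose coefficients the subscript $s$ acts as $D_s$. Define $P=\sum_{j\ge1}p_jD^{-j}$ and a series $Q$ of the same form by
$$DP=h+NQ,\qquad DQ=-G'\psi-GP.$$
The first coefficients are
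$$\begin{gathered}
p_1=h,\qquad p_2=-D_nh-NG'\psi,\\
p_3=D_n^2h+2D_n(NG'\psi)-(D_nN)G'\psi-NGh.
\end{gathered} \tag{26}$$

For $f=f(n,\rho_j,\psi,\phi)$, put $\hat f=\sum f_{\rho_j}D^j+f_\psi P+f_\phi Q$. By (3), $\widehat{D_nf}=D\hat f$. Since $D_sU=\sum U_{\rho_j}D_n^j\psi$, we also have $\widehat{D_sU}=\hat U_s+\hat UP$.

Equation (4) has the form $\mathcal AD_sU+\mathcal BU=0$, where
$$\mathcal A=DN^{-1}D+G,\qquad \mathcal B=G'\psi-D\circ\theta\phi=-\mathcal AP.$$
The coefficients of $\mathcal A$ and $\mathcal B$ depend only on $n,\rho,\rho_1,\psi,\phi$. Applying the hat to (4), we find that $\mathcal A(\hat U_s+\hat UP-P\hat U)$ has degree at most one in $D$. Hence
$$\hat U_s=[P,\hat U]+O(D^{-1}). \tag{27}$$

By Theorem 4.3, the two leading coefficients of $\hat U$ are functions of $n$. If $m\le1$, then $U$ is a point symmetry. It remains to exclude $m\ge2$.

After a relabelling and a change of sign, $U_{\rho_m}=1$. The root $R=\hat U^{1/m}$ then satisfies
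$$R=D+c_0(n)-HD^{-1}+\cdots,\qquad R_s=[P,R]+O(D^{-m}). \tag{28}$$
The coefficient of $D^{-1}$ gives
$$D_sH=D_nh. \tag{29}$$
Also, $U_{\rho_{m-2}}+mH$ is a function of $n$. If $m=2$ or $3$, then $U_{\rho_2}$ is a function of $n$, and therefore $H_{\rho_2}=0$. Thus
$$H_{\rho_2}\ne0\quad\text{implies}\quad m\ge4. \tag{30}$$

### 5.3. Divergence varying along the fibres

Let $\theta'\ne0$. We have $D_nh=(N''\rho_1+\dot N')\phi-N'G\psi$. By (22) and (29), $H=c\rho_2+\frac12a\rho_1^2+\epsilon\rho_1+f$, where $a,c,\epsilon$ depend on $n$ and
$$N''=cN'+aN,\qquad \dot N'=c\dot N+\epsilon N,\qquad f'=(cN-N')G. \tag{31}$$
Cross-differentiation gives $a\dot N=(\epsilon-\dot c)N'-\dot aN$.

If $a\ne0$, then $\dot N$ solves the first equation of (31), so that $\dot cN'+\dot aN=0$. In this case, $a$ and $c$ are constant and $\dot N=(\epsilon/a)N'$, so that a shift makes $N$ independent of $n$. Whether or not $a$ vanishes, $c=0$ leads to class I. Hence $c\ne0$, and $m\geq4$ by (30).

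By (28), the residues of $[R^2,P]$ and $[R^3,P]$, that is, their coefficients of $D^{-1}$, are now $\equiv0$. We also have $D_np_1\equiv p_2\equiv0$. Thus
$$\operatorname{res}[R^2,P]=D_n(D_np_1+2p_2+2c_0p_1)\equiv2\dot c_0h,$$
and $c_0$ is constant by Lemma 4.1. After subtracting $c_0$ from $R$,
$$\operatorname{res}[R^3,P]=D_n(D_n^2p_1+3D_np_2+3p_3-3Hp_1).$$
In view of (26), we obtain
$$D_nJ\equiv0,\qquad J=(H+NG)h+(D_nN)G'\psi-cD_s\rho_3. \tag{32}$$

The last term of $J$ is included to cancel $\rho_2$. Indeed,
$$D_s\rho_3=(D_n^2N-N^2G)\phi-(2GD_nN+ND_nG)\psi,$$
so that $J=(A\rho_1^2+\cdots)\phi+(S\rho_1+\cdots)\psi$. Here the dots have lower degree in $\rho_1$, and
$$2A=aN'-2cN''=(a-2c^2)N'-2acN,\qquad S=N'G'+2cN'G+cNG'.$$

Let $D_s\tilde H=D_nJ$. By Lemma 4.1, $\tilde H=\gamma(n)\rho_3$ plus terms of order at most two. By (21), $D_s\tilde H_{\rho_2}=J_{\rho_1}-\gamma h$. Hence $\tilde H_{\rho_2}$ has the form (22), with $\lambda=a-2c^2$ and $\nu=-2ac$. In particular, $\tilde H$ is polynomial in $\rho_2$ and $\rho_3$.

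Let $\tilde H_0$ be its value at $\rho_2=\rho_3=0$, and set $\rho_2=0$ in $D_s\tilde H=D_nJ$. The coefficient of $\phi$ shows that $\tilde H_0$ is a polynomial in $\rho_1$ of degree at most four. Its coefficient $\sigma$ of $\rho_1^4$ satisfies
$$4\sigma N=A'-\tfrac12\nu N'=\tfrac12\lambda N''.$$
The coefficient of $\psi$ shows that $\sigma'=0$. By (31), $\lambda c=0$, and hence $a=2c^2\ne0$.

After a shift and a scaling, we may now assume that $c=1$, $a=2$, $\epsilon=0$ and
$$N=x+y,\qquad G=\alpha x+\beta y,\qquad \alpha=K+4,\quad \beta=K+1,$$
where $x$ and $y$ are non-zero constant multiples of $e^{2\rho}$ and $e^{-\rho}$. Then $A\rho_1^2\phi=-\frac23D_s\rho_1^3$, and
$$J\equiv\Xi\phi,\qquad \Xi=fN'+NG(N+N')-N\int S\,d\rho.$$
Up to additive functions of $n$,
$$f=\alpha\big(2xy-\tfrac14x^2\big)-\beta(xy+y^2),\qquad \int S\,d\rho=\alpha\big(\tfrac52x^2-2xy\big)+\beta(xy+y^2).$$
Consequently, $\Xi=\frac{27}4\alpha x^2y$ up to a linear combination of $N$ and $N'$.

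By (22), the condition $D_n(\Xi\phi)\equiv0$ requires $\Xi'$ to be such a combination. Since $x^2y$ is a multiple of $e^{3\rho}$, this forces $K=-4$. But then $N$ is in class II, contrary to assumption.

### 5.4. Divergence constant on each fibre

It remains to consider $\theta=p(n)$ with $\dot p\ne0$. We use the notation of Section 4.2. By (29) and Lemma 4.2, $H=D_nv$ up to a function of $n$. Hence $m\geq4$ by (30).

Here $NG'\psi=\Gamma_s$ and $NG=2\Gamma$, so that (26) gives
$$p_1=v_s,\qquad p_2=-(D_nv+\Gamma)_s,\qquad p_3\equiv-v\Gamma_s-2\Gamma v_s.$$
We remove the first two coefficients of $P$ by setting
$$\Omega=1-vD^{-1}+\big(D_nv+\Gamma+\tfrac12v^2\big)D^{-2},\qquad \tilde P=(\Omega_s+\Omega P)\Omega^{-1}.$$
Indeed, $\tilde P=\tilde p_3D^{-3}+\cdots$, where
$$\tilde p_3=p_3-v(p_2-D_np_1)+\big(D_nv+\Gamma+\tfrac12v^2\big)p_1.$$
Integration by parts and (24) give
$$\tilde p_3\equiv-(D_nv+\Gamma)v_s\equiv-Tv_s\equiv quvv_s.$$
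By (23) and (24), we also have $uv_s\equiv0$ and $0\equiv D_nT_s\equiv quvv_s+q^2u^2v_s$. Thus $\tilde p_3\equiv-q^2u^2v_s$.

The series $\Omega\hat U\Omega^{-1}$ satisfies (27) with $\tilde P$ in place of $P$. Since $m\geq4$, the coefficient of $D^{m-4}$ gives $D_n\tilde p_3\equiv0$. However, by (23), $D_n(q^2u^2v_s)$ has the form considered in Lemma 4.2, with
$$\Xi_1=q^2(u^2+2u).$$
This contradicts that lemma, and $m\ge2$ is excluded. Together with (7) and (8), we have proved the main result.

**Theorem 5.1.** *Let $N(\rho,n)$ be analytic and non-vanishing, and let $K$ be constant. Equation (2) has a higher symmetry if and only if $N$ belongs to class I or II. In these cases, the motions are quasi-steady. In all other cases, including class III, every symmetry is the sum of a Lie point symmetry and a trivial symmetry.*

Classes II and III require $K<0$, and $N''/N=\operatorname{div}(\theta\mathbf t)$. Theorems 3.2, 4.3 and 5.1 therefore give a test which involves only the fibre field at one instant.

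**Corollary 5.2.** *For motions in the plane or on a sphere, the following are equivalent:*

1. *equation (2) has a higher symmetry;*
2. *equation (2) has a first integral of either kind;*
3. *$\operatorname{div}(\mathbf t\operatorname{div}\mathbf t)$ is constant;*
4. *up to a shift, a relabelling and a scaling, $N$ is one of $1$, $\rho$, $e^\rho$, $\sin\rho$, $\sinh\rho$, $\cosh\rho$.*

## 6. Conclusion

The reduction of [6] describes all planar motions but does not say which fibre distributions lead to an integrable equation. We have answered this question, on every surface of constant curvature, for the criteria of higher symmetries and first integrals. Higher symmetries occur only for the quasi-steady versions of the cases found in [3, 4, 7]. The motions of constant fibre divergence, studied in [5], are the only ones with first integrals in both directions. The dependence of $N$ on the fibre label produces exactly one new class, which has the first integral (9) but no higher symmetry.

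The classification concerns local analytic integrals and symmetries. Nonlocal structures and surfaces of variable curvature are not covered by it.
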